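\documentclass[12pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\bn}{\overline\nabla}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\numberwithin{equation}{section}

\title{\textbf{A short proof of positive biorthogonal curvature on $S^2\times T^2$ and on sphere bundles over surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Chen and Zhang that an explicit family of metrics on $S^2\times T^2$ has positive biorthogonal curvature, with the same parameter range and the same lower bound. We compute the sectional curvature of one arbitrary plane for a connection metric on an $S^2$-bundle over a surface. After the result is added to its counterpart for the orthogonal plane, the estimate follows from Pythagoras' theorem and $2|xy|\le x^2+y^2$. The same estimate gives their theorem on all oriented $S^2$-bundles over closed oriented surfaces.
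\end{abstract}

\section{Introduction}\label{sec:introduction}

On a Riemannian four-manifold $(M,g)$, every tangent two-plane $\sigma$ is paired with an orthogonal two-plane $\sigma^\perp$. With $K_g$ the sectional curvature, one sets
\[
 K_g^\perp(\sigma)=\frac12\bigl(K_g(\sigma)+K_g(\sigma^\perp)\bigr),
 \qquad k_g(p)=\min_{\sigma\subset T_pM}K_g^\perp(\sigma).
\]
A metric with $k_g>0$ on all of $M$ is said to have \emph{positive biorthogonal curvature}. This is weaker than positive sectional curvature and stronger than positive scalar curvature.

These averages appear in work of Seaman~\cite{Seaman} on pinching and of Costa~\cite{Costa} and Costa--Ribeiro~\cite{CR} on modified Yamabe invariants. Bettiol found metrics with $k_g>0$ on $S^2\times S^2$~\cite{Bettiol14}, and then listed the homeomorphism types of closed simply connected four-manifolds that carry such metrics~\cite{Bettiol17}. The latter paper left the following case open.

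\begin{problem}
Decide whether $k_g>0$ is possible on $S^2\times T^2$.
\end{problem}

Pigazzini~\cite{Pigazzini} treated a variant in which the Levi--Civita connection is replaced by an affine connection with torsion. The problem itself was solved affirmatively by Chen and Zhang~\cite{CZ}, by means of explicit metrics. In~\cite{CZ2} they obtained the existence statement again from a surgery theorem, whose longer proof gives other metrics. Our aim is a shorter proof of the two theorems of~\cite{CZ}.

\subsection{Explicit metrics on \texorpdfstring{$S^2\times T^2$}{the product of a sphere and a torus}}

Let $p$ be the position vector on the unit sphere $(S^2,g_S)$ in $\R^3$. In terms of the standard basis $E_1,E_2,E_3$, put $X_i=E_i\times p$ and $z=\ip p{E_3}$. Let $T^2=\R^2/\Lambda$ be any flat torus, with metric $g_T=dt_1^2+dt_2^2$. Chen and Zhang consider
\begin{equation}\label{eq:metric}
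 g_\eps=|dp-\eps X_1\,dt_1-\eps X_2\,dt_2|^2+dt_1^2+dt_2^2,\qquad
 u_\eps=1+\frac{\eps^4z^2}{24(1+\eps^2)}.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{CZ}}]\label{thm:main}
Let $\Lambda\subset\R^2$ be a lattice of rank two and let $0<\eps\le1/4$. The metric $\widehat g_\eps=u_\eps^2g_\eps$ on $S^2\times T^2$ satisfies the pointwise bound
\begin{equation}\label{eq:final-bound}
 k_{\widehat g_\eps}\ge\frac{\eps^4}{u_\eps^2}
 \left(\frac1{12u_\eps}-\frac{\eps^2}2\right)\ge\frac{\eps^4}{384}>0.
\end{equation}
The translations of $T^2$ are isometries of $\widehat g_\eps$, and $\widehat g_\eps\to g_S+g_T$ in $C^\infty$ as $\eps\to0$.
\end{theorem}

The main work is a lower bound for $k_{g_\eps}$. In~\cite{CZ} it is obtained by computing all entries of the curvature operator, forming its self-dual and anti-self-dual blocks, expressing $k_{g_\eps}$ through their least eigenvalues, and bounding those eigenvalues by a lemma on arrow matrices. None of these four steps is needed below. We compute a single sectional curvature and write it as
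\[
 K(\sigma)=\tfrac14|F_\sigma|^2+(\text{terms containing a factor $a$ or $b$}).
\]
Here $F_\sigma$ is the projection to $\sigma$ of a vector field $F$ that does not depend on $\sigma$, and $a,b$ are the fiber and base area forms evaluated on $\sigma$. For $\sigma$ and $\sigma^\perp$ the first terms add up to $\frac14|F|^2$, while $a$ and $b$ change places. The curvature of the fiber then absorbs what remains, up to a small error.

The metrics, the conformal factor and the way it is used are all due to Chen and Zhang, and the strategy of finishing with a conformal change goes back to Bettiol~\cite{Bettiol14}. Our formula for $K(\sigma)$ is a regrouped special case of O'Neill's equations~\cite{ONeill}. Formulas for arbitrary planes in connection metrics are familiar from the study of positive sectional curvature~\cite{SW,CDR,Tapp}. We derive ours directly, with the help of the direct sum connection used by Bismut in index theory~\cite{Bismut}; see also~\cite[Section~10.1]{BGV}. The contribution of this paper is the regrouping and the resulting proof of the estimate.

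\subsection{Sphere bundles over surfaces}

Since the estimate holds for a general connection, it also covers the second result of Chen and Zhang, which they prove by a separate computation with moving frames.

\begin{theorem}[{\cite[Theorem~1.2]{CZ}}]\label{thm:bundles}
The total space of any smooth oriented $S^2$-bundle over a closed connected oriented surface carries a metric with $k_g>0$. One may require the metric to be preserved by a smooth effective fiberwise circle action that fixes exactly two disjoint sections.
\end{theorem}

Section~\ref{sec:identities} contains the curvature estimate and the conformal correction. They are applied to Theorem~\ref{thm:main} in Section~\ref{sec:product} and to Theorem~\ref{thm:bundles} in Section~\ref{sec:bundles}.

\section{Connection metrics and their curvature}\label{sec:identities}

For every connection we use the sign convention $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$, and the Laplacian is the trace of the Hessian.

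Let $(\Sigma,g_\Sigma)$ be an oriented surface with Levi--Civita connection $\nabla^\Sigma$, area form $\mu$ and Gaussian curvature $\kappa$. Let $\cE\to\Sigma$ be an oriented Euclidean vector bundle of rank three with a metric connection $\bn$. The cross product of $\cE$ is parallel, and the curvature of $\bn$ has the form
\[
 \overline R(\cdot,\cdot)s=\mu(\cdot,\cdot)\,\Omega\times s
\]
for a section $\Omega$ of $\cE$. Let $\pi:M\to\Sigma$ be the unit sphere bundle of $\cE$. We pull all these objects back to $M$ without changing their names. The position vector $p$ is then a unit section of $\pi^*\cE$. For $Y\in TM$ put
\[
 Y^h=d\pi(Y),\qquad Y^v=\bn_Yp\in p^\perp.
\]
The map $Y\mapsto(Y^h,Y^v)$ identifies $TM$ with the sum of the \emph{horizontal} bundle $\pi^*T\Sigma$ and the \emph{vertical} bundle $p^\perp$. The \emph{connection metric} $g=\ip\cdot\cdot$ is defined by $|Y|^2=|Y^h|^2+|Y^v|^2$.

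\begin{proposition}\label{prop:estimate}
If $|\Omega|^2+3|\Omega|\le\frac12+\kappa$, then
\[
 k_g\ge\tfrac18|p\times\Omega|^2-\tfrac14|\bn\Omega|^2.
\]
\end{proposition}

\subsection{The direct sum connection}

Let $\top$ denote projection onto $p^\perp$, and define a connection on $TM$ by
\[
 D_YZ=\bigl(\nabla^\Sigma_YZ^h,\ (\bn_YZ^v)^\top\bigr).
\]
It preserves $g$ and $\mu$. Define the vertical area form $\nu$ and a skew endomorphism $J$, with values in the horizontal bundle, by
\[
 Y^v\times Z^v=\nu(Y,Z)\,p,\qquad \ip{JY}Z=\mu(Y,Z).
\]
The curvature of $\bn$ enters through a vertical field, a function and a two-form:
\[
 F=p\times\Omega,\qquad q=-\ip\Omega p,\qquad
 \eta(Y,Z)=\ip{p\times\bn_Y\Omega}{Z^v}-\ip{p\times\bn_Z\Omega}{Y^v}.
\]

\begin{lemma}\label{lem:D}
For all vector fields $Y,Z$ on $M$,
\begin{align}
 D_YZ-D_ZY-[Y,Z]&=-\mu(Y,Z)F,\label{eq:torsion}\\
 \ip{R^D(Y,Z)Z}Y&=\kappa\,\mu(Y,Z)^2+\nu(Y,Z)^2+q\,\mu(Y,Z)\nu(Y,Z),\label{eq:RD}\\
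 \ip{D_YF}Z-\ip{D_ZF}Y&=2q\,\nu(Y,Z)+\eta(Y,Z).\label{eq:DF}
\end{align}
\end{lemma}

\begin{proof}
The torsion of $D$ has no horizontal part, since $\nabla^\Sigma$ is torsion-free. Its vertical part is $(\overline R(Y,Z)p)^\top=-\mu(Y,Z)F$, because $Z^v=\bn_Zp$. This is~\eqref{eq:torsion}.

The horizontal bundle contributes $\kappa\,\mu(Y,Z)^2$ to~\eqref{eq:RD}. For a vertical field $U$ we have $\bn_YU=D_YU-\ip U{Y^v}p$, which gives the Gauss equation
\[
 R^D(Y,Z)U=\ip U{Z^v}Y^v-\ip U{Y^v}Z^v+\mu(Y,Z)(\Omega\times U)^\top.
\]
Take $U=Z^v$, pair with $Y^v$, and use
\[
 \ip{\Omega\times Z^v}{Y^v}=\ip{Y^v\times\Omega}{Z^v}=q\,\nu(Y,Z)
\]
to obtain~\eqref{eq:RD}. The same triple product gives~\eqref{eq:DF}, since $\bn_YF=Y^v\times\Omega+p\times\bn_Y\Omega$.
\end{proof}

The Levi--Civita connection of $g$ is $\nabla=D+S$, where
\begin{equation}\label{eq:S}
 2S_YZ=\mu(Y,Z)F-\ip FYJZ-\ip FZJY.
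\end{equation}
Indeed, $\ip{S_YZ}Z=0$, so $D+S$ is metric, and $S_YZ-S_ZY=\mu(Y,Z)F$ cancels the torsion~\eqref{eq:torsion}.

Note that $S_YY=0$ whenever $Y$ is horizontal or vertical, and that $D$ restricts on each fiber to the Levi--Civita connection of the unit sphere. If $\Delta_S$ is the Laplacian along the fibers and $H_1,H_2$ is a local horizontal orthonormal frame, it follows that
\begin{equation}\label{eq:laplacian}
 \Delta_g=\Delta_S+\sum_{i=1}^2\bigl(H_iH_i-D_{H_i}H_i\bigr).
\end{equation}

\subsection{A plane and its complement}

\begin{lemma}\label{lem:plane}
Let $Y,Z$ be an orthonormal basis of a plane $\sigma\subset T_pM$. Put $a=\nu(Y,Z)$ and $b=\mu(Y,Z)$, and let $F_\sigma$ be the orthogonal projection of $F$ to $\sigma$. Then
\begin{equation}\label{eq:plane}
 K_g(\sigma)=\tfrac14|F_\sigma|^2+\bigl(1-\tfrac14|F|^2\bigr)a^2
 +\bigl(\kappa-\tfrac34|F|^2\bigr)b^2+3qab+b\,\eta(Y,Z).
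\end{equation}
\end{lemma}

\begin{proof}
Rotating $Y,Z$ in $\sigma$ changes neither side, so we may assume $\ip FZ=0$. Then $f=\ip FY$ satisfies $f^2=|F_\sigma|^2$. Extend $Y,Z$ to vector fields with $DY=DZ=0$ at $p$. By~\eqref{eq:torsion}, $[Y,Z]=bF$ at $p$. Every metric connection satisfies
\begin{align*}
 \ip{R(Y,Z)Z}Y={}&Y\ip{\nabla_ZZ}Y-Z\ip{\nabla_YZ}Y\\
 &-\ip{\nabla_ZZ}{\nabla_YY}+\ip{\nabla_YZ}{\nabla_ZY}-\ip{\nabla_{[Y,Z]}Z}Y.
\end{align*}
Subtracting this identity for $D$ from the one for $D+S$, we find at $p$
\begin{equation}\label{eq:difference}
\begin{aligned}
 K_g(\sigma)-\ip{R^D(Y,Z)Z}Y={}&Y\ip{S_ZZ}Y-Z\ip{S_YZ}Y\\
 &-\ip{S_ZZ}{S_YY}+\ip{S_YZ}{S_ZY}-b\ip{S_FZ}Y.
\end{aligned}
\end{equation}
By~\eqref{eq:S}, the identities $\ip{S_ZZ}Y=\mu(Y,Z)\ip FZ$ and $\ip{S_YZ}Y=\mu(Y,Z)\ip FY$ hold near $p$. Since $D\mu=0$, it follows from~\eqref{eq:DF} that the first line on the right of~\eqref{eq:difference} equals $b\,(2qa+\eta(Y,Z))$. At $p$ itself,
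\[
 S_ZZ=0,\quad 2S_YZ=bF-fJZ,\quad 2S_ZY=-bF-fJZ,\quad 2S_FZ=-|F|^2JZ,
\]
so the second line equals $\frac14f^2|JZ|^2-\frac34b^2|F|^2$. Finally, $aF\times p=F\times(Y^v\times Z^v)=-fZ^v$, whence
\[
 f^2|JZ|^2=f^2-f^2|Z^v|^2=|F_\sigma|^2-a^2|F|^2.
\]
Adding~\eqref{eq:RD} gives~\eqref{eq:plane}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
Orient $M$ by $\mu\wedge\nu$, and complete $Y,Z$ to an oriented orthonormal basis $Y,Z,Y',Z'$. Complementary $2\times2$ diagonal minors of a matrix in $SO(4)$ are equal, so $\nu(Y',Z')=b$ and $\mu(Y',Z')=a$. Also $|F_\sigma|^2+|F_{\sigma^\perp}|^2=|F|^2$. The sum of the formulas~\eqref{eq:plane} for $\sigma$ and $\sigma^\perp$ is therefore
\[
 2K_g^\perp(\sigma)=\tfrac14|F|^2+(1+\kappa-|F|^2)(a^2+b^2)+6qab
 +b\,\eta(Y,Z)+a\,\eta(Y',Z').
\]
Apply $2|xy|\le x^2+y^2$ to the last three terms. Since $|F|,|q|\le|\Omega|$, we get
\[
 2K_g^\perp(\sigma)\ge\tfrac14|F|^2
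 +\bigl(\tfrac12+\kappa-|\Omega|^2-3|\Omega|\bigr)(a^2+b^2)
 -\tfrac12\bigl(\eta(Y,Z)^2+\eta(Y',Z')^2\bigr).
\]
The middle term is nonnegative by hypothesis. The last bracket is at most $|\eta|^2=\sum_{i<j}\eta(e_i,e_j)^2$, a sum that does not depend on the orthonormal basis $e_i$. In a basis consisting of $H_1,H_2$ and two vertical vectors, only the mixed components of $\eta$ can be nonzero, and
\[
 |\eta|^2=|p\times\bn_{H_1}\Omega|^2+|p\times\bn_{H_2}\Omega|^2\le|\bn\Omega|^2.\qedhere
\]
\end{proof}

\subsection{The conformal correction}

The next lemma is the conformal step of~\cite{CZ}, stated so as to serve both theorems.

\begin{lemma}\label{lem:conformal}
Let $z$ be a smooth function with $|z|\le1$ on a Riemannian four-manifold $(M,g)$. Suppose that, for constants $\alpha,\lambda>0$ and $\beta\ge0$,
\[
 k_g\ge\frac\alpha8(1-z^2)-\beta,\qquad \Delta_gz^2=\lambda(2-6z^2).
\]
Then $u=1+\alpha z^2/(24\lambda)$ satisfies $k_{u^2g}\ge u^{-2}\bigl(\alpha/(12u)-\beta\bigr)$.
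\end{lemma}

\begin{proof}
Put $\varphi=\log u$. For a plane $\sigma$ with $g$-orthonormal basis $Y,Z$, the classical formula~\cite[Theorem~1.159]{Besse} is
\[
 u^2K_{u^2g}(\sigma)=K_g(\sigma)-\nabla^2\varphi(Y,Y)-\nabla^2\varphi(Z,Z)
 +(Y\varphi)^2+(Z\varphi)^2-|\nabla\varphi|^2.
\]
Summed over $\sigma$ and $\sigma^\perp$, the terms containing $\varphi$ give $-\Delta_g\varphi-|\nabla\varphi|^2=-u^{-1}\Delta_gu$. Using $u\ge1$, we conclude that
\[
 u^3k_{u^2g}=uk_g-\tfrac12\Delta_gu
 \ge\frac\alpha8(1-z^2)-u\beta-\frac\alpha{24}(1-3z^2)=\frac\alpha{12}-u\beta.\qedhere
\]
\end{proof}

In both applications, $z$ restricts on each fiber to the height function in a unit direction. Then $z^2-\frac13$ is a spherical harmonic of degree two, and
\begin{equation}\label{eq:harmonic}
 \Delta_Sz^2=2-6z^2.
\end{equation}

\section{The explicit metrics on \texorpdfstring{$S^2\times T^2$}{the product of a sphere and a torus}}\label{sec:product}

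\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1: The connection.}
On $\cE=T^2\times\R^3$ take the metric connection
\[
 \bn s=ds-\eps(E_1\times s)\,dt_1-\eps(E_2\times s)\,dt_2.
\]
Its connection metric is the metric $g_\eps$ of~\eqref{eq:metric}. By the Jacobi identity for the cross product, $\overline R(\partial_{t_1},\partial_{t_2})s=\eps^2E_3\times s$. Hence
\[
 \Omega=\eps^2E_3,\qquad \bn\Omega=\eps^3(E_2\,dt_1-E_1\,dt_2).
\]
As $\kappa=0$ and $\eps^4+3\eps^2<\frac12$, Proposition~\ref{prop:estimate} gives
\[
 k_{g_\eps}\ge\frac{\eps^4}8(1-z^2)-\frac{\eps^6}2.
\]

\step{Step 2: The conformal factor.}
The fields $H_i=\partial_{t_i}+\eps X_i$, $i=1,2$, satisfy $H_i^v=0$ and $H_i^h=\partial_{t_i}$. They thus form a $D$-parallel horizontal orthonormal frame. Since $\Delta_S=X_1^2+X_2^2+X_3^2$ and $X_3z=0$, equations~\eqref{eq:laplacian} and~\eqref{eq:harmonic} give
\[
 \Delta_{g_\eps}z^2=\Delta_Sz^2+\eps^2(X_1^2+X_2^2)z^2=(1+\eps^2)(2-6z^2).
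\]
Lemma~\ref{lem:conformal} with $\alpha=\eps^4$, $\beta=\eps^6/2$ and $\lambda=1+\eps^2$ is now the first inequality in~\eqref{eq:final-bound}. The second follows from $u_\eps\le2$ and $\eps^2\le\frac1{16}$, because $\frac14\bigl(\frac1{24}-\frac1{32}\bigr)=\frac1{384}$. The expressions~\eqref{eq:metric} do not involve the point of $T^2$, are smooth in $\eps\in\R$, and reduce to $g_S+g_T$ and $1$ at $\eps=0$. This proves the remaining assertions.
\end{proof}

\section{Sphere bundles over surfaces}\label{sec:bundles}

The topological input is the same as in~\cite{CZ}. The group of orientation-preserving diffeomorphisms of $S^2$ deformation retracts onto $SO(3)$~\cite{Smale}, so an oriented $S^2$-bundle $M$ over a closed connected oriented surface $\Sigma$ is the unit sphere bundle of an oriented rank-three bundle $\cE$. Such bundles are classified by $w_2(\cE)\in H^2(\Sigma;\mathbb Z/2)=\mathbb Z/2$, and $w_2(\R\oplus L)\equiv\deg L$ for a complex line bundle $L$. We may therefore take $\cE=\R\oplus L$, with $L$ Hermitian of degree $1$ or $2$.

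\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
\step{Step 1: The connection.}
Choose any metric $g_\Sigma$ and any unitary connection on $L$, with curvature $i\Theta$. Since $\deg L\ne0$, the constant $c=\int_\Sigma\Theta/\int_\Sigma\mu$ is nonzero. The form $c\mu-\Theta$ has integral zero, so it equals $d\gamma$ for a real one-form $\gamma$. After adding $i\gamma$ to the connection, the curvature is $ic\mu$. Let $\bn$ be the sum of this connection and the trivial connection on $\R$. Then $\Omega=cN$, where $N$ is a parallel unit section of the summand $\R$, and so $\bn\Omega=0$.

Multiplying $g_\Sigma$ by a constant divides both $\kappa$ and $c$ by that constant. We can thus arrange that $c^2+3|c|\le\frac12+\kappa$ on $\Sigma$. With $z=\ip Np$, Proposition~\ref{prop:estimate} gives $k_g\ge c^2(1-z^2)/8$.

\step{Step 2: The conformal factor and the circle action.}
Since $Yz=\ip N{Y^v}$, horizontal vectors annihilate $z$. By~\eqref{eq:laplacian} and~\eqref{eq:harmonic}, $\Delta_gz^2=2-6z^2$. Lemma~\ref{lem:conformal} with $\alpha=c^2$, $\beta=0$ and $\lambda=1$ yields
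\[
 k_{u^2g}\ge\frac{c^2}{12u^3}>0,\qquad u=1+\frac{c^2z^2}{24}.
\]
The unit complex numbers act on $L$ and preserve $\bn$, $N$ and the inner product of $\cE$. They therefore act on $(M,u^2g)$ by fiberwise isometries. The action is effective, and its fixed set is the union of the sections $N$ and $-N$.
\end{proof}

\end{document}
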